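\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\OEn}{{\rm OE}}
\newcommand{\UEn}{{\rm UE}}
\newcommand{\SEn}{{\rm SE}}

\begin{document}

\begin{center}
{\Large \bf Hard edge spacing distributions with orthogonal and symplectic
symmetry from a Wronskian identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Forrester has expressed the generating functions for the hard edge gap
probabilities of the Laguerre orthogonal and symplectic ensembles in terms of
the Painlev\'e transcendent of the unitary case. We give a short and elementary
proof. The eigenvalues of the orthogonal ensemble are weighted alternately by
$1-z$ and $1+z$. A column operation in a determinant shows that the Wronskian of
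the resulting generating functions for $z$ and $-z$ is an average in the unitary
ensemble. The evaluations follow by integration, and the existence of the scaled
limits is part of the conclusion.
\end{quote}

\section{Introduction}
\subsection{Background}
Two routes lead to Painlev\'e evaluations of edge spacing distributions with
orthogonal or symplectic symmetry. The first, due to Tracy and Widom \cite{TW96}
and extended to generating functions by Dieng \cite{Di05}, reduces the Fredholm
determinant of a $2\times 2$ matrix kernel to that of a scalar kernel with a
finite rank perturbation. The second, due to Forrester \cite{Fo00,Fo06}, is
shorter. It uses inter-relations between the symmetry types, of the kind first
found for the circular ensembles \cite{Gu62,MD63}. Our purpose is to simplify the
second route at the hard edge.

Fix $a>-1$ and put
$$
w(x) := x^{(a-1)/2}e^{-x/2}, \qquad \Delta(x) := \prod_{j<k}(x_k-x_j).
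$$
The Laguerre ensembles $\OEn_N$, $\UEn_N$, $\SEn_N$ have eigenvalue probability
density functions (PDFs) on $0<x_1<\cdots<x_N$ proportional to
\begin{equation}\label{pdf}
\Delta(x)\prod_{j=1}^N w(x_j), \qquad
\Delta(x)^2\prod_{j=1}^N x_j^{a}e^{-x_j}, \qquad
\Delta(x)^4\prod_{j=1}^N x_j^{a+1}e^{-x_j}
\end{equation}
respectively. The integral of the first expression is denoted $Z_N$, with $Z_0=1$.
The inter-relations in question are due to Forrester and Rains \cite{FR01}, and read
\begin{equation}\label{FR}
{\rm even}(\OEn_N\cup\OEn_{N+1}) = \UEn_N, \qquad
{\rm even}(\OEn_{2N+1}) = \SEn_N .
\end{equation}
Here $\cup$ superimposes independent spectra, and ``even'' retains the even
labelled eigenvalues. Their short proof is included in Section 2.

\subsection{The hard edge}
Let $n(t)$ be the number of eigenvalues in $(0,t)$. The gap probabilities of an
ensemble ME have the generating function
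$E(t;{\rm ME};\xi):=\langle (1-\xi)^{n(t)}\rangle_{\rm ME}$, and its hard edge
limits are
\begin{equation}\label{lim}
\begin{aligned}
E_1^{\rm hard}((0,s);\tfrac{a-1}{2};\xi) &:= \lim_{N\to\infty}E(s/4N;\OEn_N;\xi),\\
E_2^{\rm hard}((0,s);a;\xi) &:= \lim_{N\to\infty}E(s/4N;\UEn_N;\xi),\\
E_4^{\rm hard}((0,s);a+1;\xi) &:= \lim_{N\to\infty}E(s/4N;\SEn_{N/2};\xi)
\quad (N \ {\rm even}).
\end{aligned}
\end{equation}
In the unitary case \cite{Fo93},
$$
E_2^{\rm hard}((0,s);a;\xi)=\det(\mathbb I-\xi K^{\rm hard}_{(0,s)}), \qquad
K^{\rm hard}(x,y)=\frac14\int_0^1J_a(\sqrt{\tau x})J_a(\sqrt{\tau y})\,d\tau,
$$
where the subscript gives the interval on which the integral operator acts.
Tracy and Widom \cite{TW94} showed that
\begin{equation}\label{q}
\tilde q(t;a;\xi):=\sqrt{\xi}\,
\Big[(\mathbb I-\xi K^{\rm hard}_{(0,t)})^{-1}J_a(\sqrt{\,\cdot\,})\Big](t)
\end{equation}
satisfies the transformed Painlev\'e V equation
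$$
t(\tilde q^2-1)(t\tilde q')'=\tilde q\,(t\tilde q')^2+\tfrac14(t-a^2)\tilde q
+\tfrac14 t\tilde q^3(\tilde q^2-2), \qquad
\tilde q\mathop{\sim}_{t\to0^+}\frac{\sqrt\xi\,t^{a/2}}{2^a\Gamma(1+a)},
$$
and that $E_2^{\rm hard}((0,s);a;\xi)=
\exp\big(-\frac14\int_0^s\log(s/t)\,\tilde q^2\,dt\big)$.

Given $s>0$, call $\xi\in\mathbb C$ \emph{regular} if the inverse in (\ref{q})
exists for all $0<t\le s$. The eigenvalues of $K^{\rm hard}_{(0,t)}$ lie in
$[0,1)$, so every $\xi\notin(1,\infty)$ is regular. For regular $\xi$ set
$$
\tilde\mu(s;a;\xi):=\frac12\int_0^s\tilde q(t;a;\xi)\,\frac{dt}{\sqrt t}.
$$
We will prove the following, which contains \cite[Theorem 1]{Fo06}.

\begin{thm}\label{t1}
Let $a>-1$, $s>0$ and $\bar\xi:=2\xi-\xi^2$. The limits (\ref{lim}) exist and are
entire in $\xi$. For regular $\bar\xi$ one has
\begin{equation}\label{E1}
\Big(E_1^{\rm hard}((0,s);\tfrac{a-1}2;\xi)\Big)^2=E_2^{\rm hard}((0,s);a;\bar\xi)\,
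\frac{\xi-1-\cosh\tilde\mu(s;a;\bar\xi)+\sqrt{\bar\xi}\sinh\tilde\mu(s;a;\bar\xi)}{\xi-2},
\end{equation}
the value at $\xi=2$ being read as a limit, and for regular $\xi$ one has
\begin{equation}\label{E4}
\Big(E_4^{\rm hard}((0,s);a+1;\xi)\Big)^2=E_2^{\rm hard}((0,s);a;\xi)
\cosh^2\frac{\tilde\mu(s;a;\xi)}2 .
\end{equation}
\end{thm}

\noindent
The remaining values of $\xi$, for which $\tilde\mu$ is not defined, are reached
by analytic continuation.

In \cite{Fo06} the first identity in (\ref{FR}) supplies half of (\ref{E1}). The
other half comes from a second superposition, $\OEn_N\cup\OEn_N$. This requires the
correlation kernel of its odd labelled eigenvalues \cite{FR01}, the scaled limit
of the infinite Laguerre series in that kernel \cite{Fo00}, and differential
equations for a rank one perturbation of the Bessel kernel determinant. The
scaled limit was later justified in \cite{Fo08}, by passing to a Jacobi ensemble
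and appealing to universality. Bothner \cite{Bo22} has since evaluated such
perturbed determinants for a general class of kernels, taking the determinants as
the starting point.

None of these steps is needed below. We work with the two averages
$$
D_N^\pm(t):=\Big\langle\prod_{j=1}^{n(t)}\big(1\pm(-1)^jz\big)\Big\rangle_{\OEn_N},
$$
in terms of which the orthogonal and symplectic generating functions are linear.
In the scaled limit the product $D^+D^-$ is $E_2^{\rm hard}$, by (\ref{FR}). The
main new point is that the same superposition also evaluates the Wronskian of
$D_N^+$ and $D_N^-$, as the average of a characteristic polynomial in the unitary
ensemble. This gives the logarithmic derivative of $D^+/D^-$, and so determines
both factors. Apart from the Selberg integral for $Z_N$, we draw only on standard
facts about Laguerre polynomials and the unitary ensemble.

Several ingredients have antecedents. Generating functions which separate even and
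odd values of $n(t)$ appear in \cite{Fo06} for the circular ensembles and in
\cite{Bo26} for the Gaussian and Laguerre ensembles, and (\ref{A}) below is a form
of relations given in those papers. The use of $(-1)^{n(t)}$ to remove the modulus
from a characteristic polynomial is familiar from \cite{TZ14}, and linear
differential equations in the endpoint go back to \cite{TW96}. We are not aware of
earlier statements of (\ref{cond}), (\ref{B}) or (\ref{C}).

\section{Inter-relations for finite $N$}
Let $y_1<\cdots<y_{2N+1}$ be the eigenvalues of $\OEn_N\cup\OEn_{N+1}$, and let $S$
be the set of labels of those which come from $\OEn_N$. The first assertion below
is known \cite{Gu62,FR01}. The other two come from the same determinant.

\begin{prop}\label{p1}
The PDF of $y$ is proportional to
$\Delta(y_{\rm odd})\Delta(y_{\rm even})\prod_jw(y_j)$. Moreover, for all $t$ and
all even labels $k$,
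\begin{equation}\label{cond}
\Big\langle\prod_{j\in S}(y_j-t)\,\Big|\,y\Big\rangle=\prod_{j\ {\rm even}}(y_j-t),
\qquad \Pr(k\in S\,|\,y)=\frac12 .
\end{equation}
\end{prop}

\noindent{\it Proof.}\quad
The joint density of $(y,S)$ is proportional to
$\Delta(y_S)\Delta(y_{S^c})\prod_jw(y_j)$. For numbers $f_1,\dots,f_{2N+1}$ put
$$
F(f):=\sum_{|S|=N}\Delta(y_S)\Delta(y_{S^c})\prod_{j\in S}f_j .
$$
Laplace expansion along the first $N$ columns shows that
$$
F(f)=(-1)^{N(N+1)/2}\det\Big[\,\big((-1)^jf_jy_j^{i}\big)_{i=0}^{N-1}\ \Big|\
\big(y_j^{i}\big)_{i=0}^{N}\,\Big]_{j=1,\dots,2N+1}.
$$
Let $\ell$ be a polynomial of degree at most one. The replacement
$$
f_j\mapsto f_j+(-1)^j\ell(y_j)
$$
adds to each of the first $N$ columns a combination of the last $N+1$, and so
leaves $F$ unchanged.

Take $f_j=\ell(y_j)$. The new $f_j$ vanish for odd $j$, so only one $S$
contributes, and
$$
F(f)=2^N\Delta(y_{\rm odd})\Delta(y_{\rm even})\prod_{j\ {\rm even}}\ell(y_j).
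$$
The choice $\ell=1$ gives the PDF, and then $\ell(x)=x-t$ gives the first identity
in (\ref{cond}). Next take $\ell=1$, $f_k=-1$ and $f_j=1$ for $j\ne k$. Only $N-1$
of the new $f_j$ are nonzero, so $F(f)=0$. This says that
$\Pr(k\notin S\,|\,y)=\Pr(k\in S\,|\,y)$. \hfill$\square$

\medskip
For completeness we recall how (\ref{FR}) follows by integration over alternate
variables.

\medskip
\noindent{\it Proof of (\ref{FR}).}\quad
Define monic polynomials by $r_0=1$ and $r_i(x)=x^i-(2i+a-1)x^{i-1}$ for $i\ge1$.
Then
$$
\int_0^xr_i(u)w(u)\,du=-2x^iw(x) \qquad (i\ge1),
$$
which vanishes at $x=\infty$. Put $x_j=y_{2j}$, $x_0=0$ and $x_{N+1}=\infty$.

Write $\Delta(y_{\rm odd})\prod_{j\,{\rm odd}}w(y_j)$ as the determinant with
entries $r_i(y_{2j-1})w(y_{2j-1})$, and integrate each $y_{2j-1}$ over
$(x_{j-1},x_j)$. Row additions make all the integrals start at $0$, and the last
row becomes $(Z_1,0,\dots,0)$. What remains is a constant times
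$\det[x_j^iw(x_j)]_{i,j=1}^N=\Delta(x)\prod_jx_jw(x_j)$. Multiplying by
$\Delta(x)\prod_jw(x_j)$ gives the PDF of $\UEn_N$.

For $\OEn_{2N+1}$, do the same to the odd rows of
$\Delta(y)\prod_jw(y_j)=\det[r_i(y_j)w(y_j)]$. What remains is a constant times the
determinant whose rows are the values and the derivatives of $(x^iw(x))_{i=1}^{2N}$
at $x_1,\dots,x_N$. This confluent Vandermonde determinant equals
$\Delta(x)^4\prod_j(x_jw(x_j))^2$, giving the PDF of $\SEn_N$. \hfill$\square$

\medskip
Now fix $z\in\mathbb C$ and put
$$
d_n^\pm:=\prod_{j=1}^n\big(1\pm(-1)^jz\big), \qquad g_n:=(1-z^2)^{\lfloor n/2\rfloor},
$$
so that $D_N^\pm(t)=\langle d^\pm_{n(t)}\rangle_{\OEn_N}$. Since $d_n^\pm=g_n$ for
even $n$ and $d_n^\pm=(1\mp z)g_n$ for odd $n$, we have
\begin{equation}\label{dd}
d_n^+d_m^-+d_n^-d_m^+=2g_{n+m}.
\end{equation}
Introduce also the unitary averages
$$
G_N(t):=\big\langle(1-z^2)^{n(t)}\big\rangle_{\UEn_N}, \qquad
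H_N(t):=\frac{Z_N}{Z_{N+1}}\,w(t)
\Big\langle(1-z^2)^{n(t)}\prod_{j=1}^N(x_j-t)\Big\rangle_{\UEn_N}.
$$

\begin{prop}\label{p2}
With primes denoting derivatives in $t>0$, one has
\begin{align}
D_N^+D_{N+1}^-+D_N^-D_{N+1}^+&=2G_N, \label{A}\\
(D_N^+)'D_{N+1}^-+(D_N^-)'D_{N+1}^+&=G_N', \label{B}\\
(D_{N+1}^+)'D_{N+1}^--(D_{N+1}^-)'D_{N+1}^+&=-2zH_N. \label{C}
\end{align}
\end{prop}

\noindent{\it Proof.}\quad
Let $n$ and $m$ count the eigenvalues in $(0,t)$ of independent copies of $\OEn_N$
and $\OEn_{N+1}$. Then $\lfloor(n+m)/2\rfloor$ counts the even labelled $y_j$ in
$(0,t)$. Averaging (\ref{dd}) and using (\ref{FR}) gives (\ref{A}).

The derivative of $D_{N+1}^\pm$ is the mean density of the jumps made by $d_m^\pm$
as $t$ passes an eigenvalue. The density for one eigenvalue of $\OEn_{N+1}$ to be
at $t$, and the others at $x_1<\cdots<x_N$, is $(Z_N/Z_{N+1})w(t)\prod_j|x_j-t|$
times the PDF of $\OEn_N$. If $n$ of the $x_j$ lie below $t$, the jump is
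$d_{n+1}^\pm-d_n^\pm=\mp(-1)^nz\,d_n^\pm$. The sign $(-1)^n$ removes the modulus, so
$$
(D_{N+1}^\pm)'(t)=\mp z\,\frac{Z_N}{Z_{N+1}}\,w(t)
\Big\langle d_n^\pm\prod_{j=1}^N(x_j-t)\Big\rangle_{\OEn_N}.
$$
This is continuous for $t>0$ and integrable at $0$. By (\ref{dd}) the left hand
side of (\ref{C}) is therefore
$$
-2z\,\frac{Z_N}{Z_{N+1}}\,w(t)
\Big\langle g_{n+m}\prod_{j\in S}(y_j-t)\Big\rangle_{\OEn_N\cup\OEn_{N+1}}.
$$
The factor $g_{n+m}$ depends only on $y$. So by (\ref{cond}) the product may be
taken over even $j$ instead, and (\ref{FR}) gives (\ref{C}).

Finally, integrate the left hand side of (\ref{B}) over $(0,t)$. By independence,
the result is the mean sum of those jumps of (\ref{dd}) which occur at eigenvalues
of $\OEn_N$, namely
$$
2\Big\langle\sum_{k\in S,\ y_k<t}(g_k-g_{k-1})\Big\rangle .
$$
Only even $k$ contribute, and given $y$ each belongs to $S$ with probability
$\frac12$. Hence this equals
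$\langle\sum_{y_k<t}(g_k-g_{k-1})\rangle=\langle g_{n+m}\rangle-1=G_N(t)-1$,
which proves (\ref{B}). \hfill$\square$

\begin{cor}\label{c1}
Let $N\ge1$. On any interval $[0,T]$ where $G_N\ne0$, the functions
$u=D_N^+/\sqrt{G_N}$ and $v=D_{N+1}^+/\sqrt{G_N}$, with the root continued from
$\sqrt{G_N(0)}=1$, satisfy
\begin{equation}\label{sys}
u'=-z\,\frac{H_{N-1}}{G_N}\,v, \qquad v'=-z\,\frac{H_N}{G_N}\,u, \qquad u(0)=v(0)=1.
\end{equation}
\end{cor}

\noindent{\it Proof.}\quad
Multiply (\ref{B}) by $D_N^+$, multiply (\ref{C}) with $N\mapsto N-1$ by
$D_{N+1}^+$, and add. By (\ref{A}),
$$
2G_N(D_N^+)'=G_N'D_N^+-2zH_{N-1}D_{N+1}^+,
$$
which is the first equation. Subtracting (\ref{B}) from the derivative of (\ref{A})
shows that (\ref{B}) also holds with $D_N^\pm$ and $D_{N+1}^\pm$ interchanged, and
the second equation follows in the same way. \hfill$\square$

\section{Hard edge}
The coefficients in (\ref{sys}) refer only to the unitary ensemble, so their scaled
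limit is routine. Let $\phi_j(x):=x^{a/2}e^{-x/2}L_j^a(x)$, and let
$$
K_M(x,y):=\sum_{j=0}^{M-1}\frac{j!}{\Gamma(j+a+1)}\,\phi_j(x)\phi_j(y)
$$
be the kernel of the orthogonal projection onto the span of
$\phi_0,\dots,\phi_{M-1}$. We use three standard facts. First,
$G_M(t)=\det(\mathbb I-z^2K_{M,(0,t)})$ \cite[Ch.~9]{Fo10}. Second, for
$M\in\{N-1,N\}$ and $N\to\infty$, uniformly for $x,y\in(0,s]$,
\begin{equation}\label{MH}
\begin{aligned}
N^{-a/2}\phi_M\Big(\frac{x}{4N}\Big)&=J_a(\sqrt x)+o(1)\,x^{a/2},\\
\frac1{4N}K_M\Big(\frac x{4N},\frac y{4N}\Big)&=K^{\rm hard}(x,y)+o(1)\,(xy)^{a/2}.
\end{aligned}
\end{equation}
The first line is \cite[Theorem 8.1.3]{Sz75}, and it turns the sum defining $K_M$
into a Riemann sum, giving the second. Third, the Laguerre case of the Selberg
integral \cite[Ch.~4]{Fo10} reads
$Z_M=2^{M(M+a)/2}\pi^{-M/2}\prod_{j=1}^M\Gamma(\frac j2)\Gamma(\frac{j+a}2)$.
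By the duplication formula this implies
\begin{equation}\label{Z}
\frac{M!\,Z_M}{Z_{M+1}}=\frac{2^{-(a+1)/2}\,\Gamma(\frac M2+1)}{\Gamma(\frac{M+a+1}2)}
\sim\frac12M^{(1-a)/2}.
\end{equation}

\begin{prop}\label{p3}
Let $z^2$ be regular, and take $\sqrt{z^2}=z$ in (\ref{q}). For $M\in\{N-1,N\}$ and
$N\to\infty$ one has, uniformly for $0<t\le s$,
$$
G_M\Big(\frac t{4N}\Big)\to E_2^{\rm hard}((0,t);a;z^2), \qquad
\frac z{4N}\,\frac{H_M(t/4N)}{G_M(t/4N)}=
\frac{\tilde q(t;a;z^2)}{4\sqrt t}+o(1)\,t^{(a-1)/2}.
$$
\end{prop}

\noindent{\it Proof.}\quad
Let $\chi$ be the indicator function of $(0,t)$. By Heine's formula
\cite[\S2.2]{Sz75}, the polynomial
$$
P(x):=\Big\langle(1-z^2)^{n(t)}\prod_{j=1}^M(x_j-x)\Big\rangle_{\UEn_M}
$$
is orthogonal to all polynomials of degree less than $M$ for the weight
$(1-z^2\chi(x))x^ae^{-x}$. Its coefficient of $x^M$ is that of $M!\,G_M(t)L_M^a(x)$.
In terms of $\psi(x):=x^{a/2}e^{-x/2}P(x)$ these two statements read
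$$
K_M\psi=z^2K_M\chi\psi, \qquad \psi-K_M\psi=M!\,G_M(t)\,\phi_M .
$$
Solving for $\psi(t)$ gives, when $G_M(t)\ne0$,
\begin{equation}\label{res}
\frac{H_M(t)}{G_M(t)}=\frac{M!\,Z_M}{Z_{M+1}}\,\frac1{\sqrt t}\,
\Big[(\mathbb I-z^2K_{M,(0,t)})^{-1}\phi_M\Big](t).
\end{equation}

Now replace $t$ by $t/4N$, and absorb the powers of $x$ and $y$ in (\ref{MH}) into
the finite measure $x^a\,dx$ on $[0,s]$. Then (\ref{MH}) asserts the uniform
convergence of continuous functions and kernels. By Hadamard's inequality, the
Fredholm series for the determinant and for the numerator of the resolvent converge
to their limits uniformly in $t$. The limiting determinant has no zero on $[0,s]$,
so the resolvents converge uniformly too. Inserting this and (\ref{Z}) in
(\ref{res}), and comparing with (\ref{q}), gives the result. \hfill$\square$

\begin{cor}\label{c2}
For regular $z^2$ one has
\begin{equation}\label{Dlim}
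\lim_{N\to\infty}D_N^\pm\Big(\frac s{4N}\Big)=\lim_{N\to\infty}D_{N+1}^\pm\Big(\frac s{4N}\Big)
=\sqrt{E_2^{\rm hard}((0,s);a;z^2)}\;e^{\mp\tilde\mu(s;a;z^2)/2},
\end{equation}
the root being continued from the value $1$ at $s=0$.
\end{cor}

\noindent{\it Proof.}\quad
By Proposition \ref{p3}, Corollary \ref{c1} applies on $[0,s/4N]$ for large $N$.
After the rescaling $t\mapsto t/4N$, both coefficients in (\ref{sys}) converge in
$L^1(0,s)$ to $-\tilde q/(4\sqrt t)=-\tilde\mu'/2$; here we use $a>-1$ and
$G_{N-1}/G_N\to1$. The limiting system has the solution $u=v=e^{-\tilde\mu/2}$, and
by Gronwall's inequality the solutions of (\ref{sys}) converge to it. This proves
the case of the upper signs. Changing $z$ to $-z$ interchanges $D^+$ and $D^-$, and
reverses the sign of $\tilde\mu$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{t1}.}\quad
Let $z^2=\xi$ and let $N$ be even. By the second identity in (\ref{FR}), and
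(\ref{dd}) with $m=0$,
$$
E(t;\SEn_{N/2};\xi)=\langle g_{n(t)}\rangle_{\OEn_{N+1}}
=\tfrac12\big(D_{N+1}^+(t)+D_{N+1}^-(t)\big).
$$
By (\ref{Dlim}) the scaled limit is $\sqrt{E_2^{\rm hard}}\cosh(\tilde\mu/2)$, which
gives (\ref{E4}).

Next let $z^2=\bar\xi$ with $\xi\ne2$, and put $c=z/(2-\xi)$. Then
$1-z^2=(1-\xi)^2$ and $cz=\xi$. Checking even and odd $n$ separately,
$$
(1-\xi)^n=\tfrac12(1+c)\,d_n^++\tfrac12(1-c)\,d_n^- .
$$
Averaging over $\OEn_N$ and using (\ref{Dlim}) shows that
$$
E_1^{\rm hard}((0,s);\tfrac{a-1}2;\xi)=\sqrt{E_2^{\rm hard}((0,s);a;\bar\xi)}\,
\Big(\cosh\frac{\tilde\mu}2-c\sinh\frac{\tilde\mu}2\Big),
\qquad \tilde\mu=\tilde\mu(s;a;\bar\xi).
$$
Since $c^2=\xi/(2-\xi)$, the square of the last factor is
$(1-\xi+\cosh\tilde\mu-z\sinh\tilde\mu)/(2-\xi)$, which gives (\ref{E1}).

It remains to extend the convergence to all $\xi$. With $n,m$ as in the proof of
Proposition \ref{p2}, both are at most $2\lfloor(n+m)/2\rfloor+1$. So for $R\ge1$,
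(\ref{FR}) bounds $\langle R^n\rangle$ and $\langle R^m\rangle$ by
$R\,E(s/4N;\UEn_N;1-R^2)$, which is bounded in $N$ by (\ref{MH}) and Hadamard's
inequality. The polynomials in (\ref{lim}) are thus locally uniformly bounded in
$\xi$, and we have shown that they converge near $\xi=0$. By Vitali's theorem they
converge locally uniformly on $\mathbb C$ to entire functions. In particular the
individual gap probabilities converge, and (\ref{E1}) holds at $\xi=2$ by
continuity. \hfill$\square$

\end{document}
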